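\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\id}{\mathrm{id}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\title{On the possible entropies of maps and of their functional envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kolyada and Semikina conjectured that the functional envelope $F$ of a selfmap $f$ of a compact metric space has entropy $0$ or $\infty$. We disprove this conjecture and find all sets which occur as the set of pairs $(h(f),h(F))$ for a single space. They are the analytic subsets of $\{(a,b):0\le a\le b\le\infty\}$ which contain the origin and are closed under multiplication by positive integers. We also solve a problem of Snoha, Ye and Zhang: the sets of entropies of all selfmaps, or of all homeomorphisms, of a space are exactly the analytic subsets of $[0,\infty]$ which contain $0$ and are closed under such multiplication. Every such set is realized on a one-dimensional continuum.
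\end{abstract}

\section{Introduction}

In this paper a \emph{map} is a continuous function, and a \emph{dynamical system} is a map $f$ of a nonempty compact metric space $X$ into itself. Its topological entropy is denoted by $h(f)$. The map $f$ acts on the space $S(X)$ of all selfmaps of $X$ by $F(\varphi)=f\circ\varphi$. This action, introduced by Auslander, Kolyada and Snoha \cite{AKS}, is the \emph{functional envelope} of $f$. One can give $S(X)$ the uniform metric or the Hausdorff metric on graphs, and in the second case one can pass to the compact completion, as in \cite{Mat}. This gives three entropies, $h_U(F)$, $h_H(F)$ and $h(F)$. Because of the constant maps, none of them is less than $h(f)$. We ask what other relations hold between the entropy of a map and that of its envelope.

The known answers are zero--infinity laws. Matviichuk \cite{Mat} proved that on a tree $h(F)=0$ if $h(f)=0$, and $h(F)=\infty$ otherwise. His main tool, the equality of the entropies of $f$ and of the induced map on subcontinua, was extended to graphs by Jeli\'c and Oprocha \cite{JO}. Kolyada and Semikina \cite{KS} proved that the envelope has entropy $0$ or $\infty$ on Peano continua and on spaces with continuum many components. They conjectured that this is so on every compact metric space; see also \cite[Section 1]{DST}, where the same problem is posed for the restriction of $F$ to the group of homeomorphisms. Downarowicz, Snoha and Tywoniuk \cite{DST} confirmed both statements for homeomorphisms of zero-dimensional spaces.

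We show that both statements are false in general (Theorem~\ref{Th:Hom}), and we determine what is true instead. Our main result (Theorem~\ref{Th:Main}) says that a set $D$ has the form $\{(h(f),h(F)):f\in S(X)\}$ if and only if it is analytic, contains $(0,0)$, lies in $\{(a,b):0\le a\le b\le\infty\}$ and is closed under multiplication by positive integers. The space $X$ can be taken to be a one-dimensional continuum on which the three entropies of every envelope coincide.

A related problem concerns $h(f)$ alone. Snoha, Ye and Zhang \cite{SYZ} described the possible sets of values of the supremum topological sequence entropy on a space, and asked for the same description for the usual entropy \cite[Section 9]{SYZ}. For homeomorphisms, \cite[Question 5.10]{GL} asks whether every subset of $[0,\infty]$ which contains $0$ and is closed under multiplication by positive integers occurs. We prove (Theorem~\ref{Th:Sets}) that such a set occurs if and only if it is analytic, both for maps and for homeomorphisms.

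In Section~\ref{S:Monoid} we represent certain monoids of selfmaps of zero-dimensional spaces as the monoids of all nonconstant selfmaps of continua. Gluing copies of a Cook continuum in order to represent a monoid is a method of Trnkov\'a \cite{Tr,PT}. Cook continua were brought into dynamics in \cite{SYZ}, where it is suggested that they might help with the problem above. The version we need handles uncountable monoids within compact metric spaces and keeps track of all the entropies.

Section~\ref{S:Hom} applies this to groups and contains the proofs of Theorems~\ref{Th:Hom} and~\ref{Th:Sets}. Section~\ref{S:Main} contains the main result. There we construct a monoid whose generators have prescribed pairs of entropies, while products of different generators contribute nothing. The maps used in that section are not invertible, and none of our examples is minimal, so we do not know the answer to the following.

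\emph{Question.} Which sets of pairs $(h(f),h(F))$ occur if $f$ runs over the homeomorphisms of a space? Can the envelope of a minimal map have finite positive entropy?

\section{Continua with a prescribed monoid of selfmaps}\label{S:Monoid}

We begin with the definitions. Let $(X,\rho)$ be a compact metric space, and give $X\times X$ the maximum metric. On $S(X)$ let $\rho_U$ be the uniform metric and $\rho_H$ the Hausdorff distance between graphs. These metrics define the same topology \cite{AKS}, and $\rho_H\le\rho_U$.

Let $T$ be a uniformly continuous selfmap of a metric space. A set is \emph{$(n,\varepsilon)$-separated} if any two of its points have $T^i$-images more than $\varepsilon$ apart for some $0\le i<n$. Let $sep(n,\varepsilon,Q)$ be the largest cardinality of such a set in a compact set $Q$. Bowen's entropy of $T$ is
$$
\sup_Q\ \lim_{\varepsilon\to0}\ \limsup_{n\to\infty}\frac1n\log sep(n,\varepsilon,Q).
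$$
It does not change when the metric is replaced by a uniformly equivalent one. By $h_U(F)$ and $h_H(F)$ we denote the entropies of $F$ with respect to $\rho_U$ and $\rho_H$. The closure $\overline{S_H(X)}$ of the set of graphs in the hyperspace of $X\times X$ is compact. The map $F$ extends to it by $\Gamma\mapsto(\id\times f)(\Gamma)$, and $h(F)$ is the entropy of this extension.

If $M\subseteq S(X)$ is a monoid containing $f$, we define $h_U(F|M)$, $h_H(F|M)$ and $h(F|M)$ in the same way, with $M$ in place of $S(X)$. Clearly $h_H(F|M)$ does not exceed the other two.

We use the following standard facts (see \cite{Wal}; the second follows from the variational principle).
\begin{itemize}
\item Replacing $f$ by $f^k$, $k\ge1$, multiplies all these entropies by $k$. If $f^{n+1}=f^n$ for some $n$, then all of them vanish.
\item A countable compact system has zero entropy. If every orbit outside a closed invariant set $Z$ converges to a fixed point, then $h(f)=h(f|_Z)$.
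\item The entropy of a countable product is the sum of the entropies. The entropy of a compact system which is a union of closed invariant sets is the supremum of their entropies.
\end{itemize}

Cook \cite[Theorem 8]{Cook} (see also \cite[Appendix A]{PT}) constructed a one-dimensional hereditarily indecomposable metric continuum $K$ with the following property: \emph{every map from a subcontinuum of $K$ into $K$ is either constant or the inclusion.} Fix distinct points $o,o',a_1,b_1,a_2,b_2,\dots$ of $K$ with $a_i\to o$ and $b_i\to o$. They form a countable compact set $C$. Since $K$ is indecomposable, it has uncountably many disjoint composants, each dense and connected \cite{Nad}. One of them misses $C$, so $K\setminus C$ is dense and connected.

Let $W$ be a nonempty zero-dimensional compact metric space, and let $u_1,u_2,\ldots\in S(W)$. In $W\times K$ collapse $W\times\{o\}$ to a point, collapse $W\times\{o'\}$ to another point, and identify $(w,a_i)$ with $(u_i(w),b_i)$ for all $w$ and $i$. The resulting equivalence relation is closed, because the $u_i$ are continuous and $a_i,b_i\to o$. So the quotient $X$ is compact and metrizable. Let $\pi:W\times K\to X$ be the quotient map. If $g\in S(W)$ commutes with every $u_i$, then
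$$
\hat g(\pi(w,x))=\pi(g(w),x)
$$
defines a map $\hat g\in S(X)$.

\begin{lemma}\label{Lm:Cook}
The space $X$ is a one-dimensional continuum, and its nonconstant selfmaps are exactly the maps $\hat g$.
\end{lemma}

\begin{proof}
The continua $\pi(\{w\}\times K)$ cover $X$ and have a common point, so $X$ is connected. The closed set $X_0=\pi(W\times C)$ is the union of two points and the sets $\pi(W\times\{b_i\})$, which are copies of $W$. By the countable sum theorem it is zero-dimensional. Its complement is a copy of $W\times(K\setminus C)$, so the same theorem gives $\dim X=1$.

\textbf{Claim.} \emph{Every nonconstant map $\psi:K\to X$ has the form $x\mapsto\pi(w,x)$ for a unique $w\in W$.}

The nondegenerate continuum $\psi(K)$ is not contained in $X_0$. Hence the open set $U=\psi^{-1}(X\setminus X_0)$ is nonempty. On $U$ we can write $\psi(x)=\pi(\omega(x),\kappa(x))$, where $\omega:U\to W$ and $\kappa:U\to K\setminus C$ are continuous.

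Fix $x\in U$. Choose $r>0$ so that the closed ball $P$ of radius $r$ about $\psi(x)$ misses $X_0$ and does not contain $\psi(K)$. By the boundary bumping theorem \cite{Nad}, the component $L$ of $x$ in $\psi^{-1}(P)$ meets the boundary of $\psi^{-1}(P)$. At such a point $\psi$ is at distance $r$ from $\psi(x)$, so $\psi|_L$ is not constant. But $\omega|_L$ is constant, since $W$ is totally disconnected. Therefore $\kappa|_L$ is not constant, and it is the inclusion. In particular, $\kappa(x)=x$.

Thus $U\subseteq K\setminus C$ and $\psi(x)=\pi(\omega(x),x)$ on $U$. Suppose that $x_n\in U$ and $x_n\to x\notin C$. If $w$ is a limit point of $\omega(x_n)$, then $\psi(x)=\pi(w,x)\notin X_0$. So $U$ is closed in $K\setminus C$. By connectedness, $U=K\setminus C$ and $\omega$ is constant. The claim follows by density.

Now let $\Phi\in S(X)$. By the claim, the map $x\mapsto\Phi(\pi(w,x))$ is constant if and only if it takes equal values at $o$ and $o'$. This condition does not depend on $w$. If it holds, then $\Phi$ is constant. Otherwise $\Phi(\pi(w,x))=\pi(g(w),x)$ for some function $g:W\to W$. Fixing $x\notin C$, we see that $g$ is continuous. Applying $\Phi$ to $\pi(w,a_i)=\pi(u_i(w),b_i)$ gives $u_i(g(w))=g(u_i(w))$. So $\Phi=\hat g$. Conversely, every $\hat g$ fixes the two collapsed points, and so it is not constant.
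\end{proof}

Let us call a triple $(Y,V,M)$ a \emph{model} if
\begin{itemize}
\item $Y$ is a zero-dimensional compact metric space and $V$ is a countable dense subset of $Y$;
\item $M\subseteq S(Y)$ contains $\id$, is closed under composition, and is compact in the topology of pointwise convergence on $V$;
\item some point $*\in Y$ is fixed by all members of $M$, and the constant map $\theta$ with value $*$ belongs to $M$.
\end{itemize}
With this topology $M$ is a zero-dimensional compact subspace of $Y^V$. Let $W$ be the disjoint union of $Y$ and $M$. For $m\in M$ define $\tilde m\in S(W)$ by
$$
\tilde m(y)=m(y)\quad(y\in Y),\qquad \tilde m(m')=m\circ m'\quad(m'\in M),
$$
and put $\tilde M=\{\tilde m:m\in M\}$. Since $\tilde m(m')(v)=m(m'(v))$, the bijection $m\mapsto\tilde m$ is uniformly continuous in both directions for the uniform metrics of $S(Y)$ and $S(W)$. So $h_U(F|\tilde M)$ can be computed on $Y$.

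\begin{lemma}\label{Lm:Model}
For every model there are a one-dimensional continuum $X$ and an isomorphism $m\mapsto\hat m$ of $M$ onto the monoid of all nonconstant selfmaps of $X$ with the following properties.
\begin{enumerate}
\item The isomorphism and its inverse are uniformly continuous for the uniform metrics.
\item For $f\in M$ we have $h(\hat f)=h(\tilde f)$.
\item For $f\in M$, each of the three entropies of the envelope of $\hat f$ is the maximum of $h(\tilde f)$ and the corresponding entropy of the envelope of $\tilde f$ restricted to $\tilde M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the following countably many selfmaps of $W$:
\begin{itemize}
\item for each $v\in V$, the map $u_v$ which is the identity on $Y$ and sends $m\in M$ to $m(v)$;
\item the map $u$ which sends $Y$ to $*$ and $M$ to $\theta$;
\item the constant map with value $\theta$.
\end{itemize}
Every $\tilde m$ commutes with all of them. Conversely, suppose that $g\in S(W)$ does. Then $g(Y)\subseteq Y$, because $Y$ is the set of fixed points of $u_v$. Also $g(\theta)=\theta$, and so $g$ maps $M=u^{-1}(\theta)$ into itself. Put $m=g(\id)$. For $v\in V$ we get $g(v)=g(u_v(\id))=u_v(m)=m(v)$, whence $g|_Y=m$. For $m'\in M$ we then get $g(m')(v)=g(u_v(m'))=m(m'(v))$. Thus $g=\tilde m$.

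Apply Lemma~\ref{Lm:Cook} to this family of maps, and let $\hat m$ be the selfmap of $X$ induced by $\tilde m$. The map $\pi$ is uniformly continuous, and $w\mapsto\pi(w,x)$ is an embedding for $x\notin C$. This gives (1). It also shows that $\hat f$ is a factor of $\tilde f\times\id$ and contains a copy of $\tilde f$, which gives (2).

For a nonempty closed set $\Gamma\subseteq W\times W$ put
$$
\Theta(\Gamma)=\{(\pi(w,x),\pi(w',x)):(w,w')\in\Gamma,\ x\in K\}.
$$
The map $\Theta$ is a continuous injection between compact hyperspaces. It sends the graph of $\tilde m$ to the graph of $\hat m$, and it intertwines $\id\times\tilde f$ with $\id\times\hat f$. So $\tilde m\mapsto\hat m$ is a uniform equivalence for the Hausdorff metrics too, and it extends to the closures.

Finally, $S(X)$ is the union of two closed invariant sets. One consists of the constant maps and is an isometric copy of $(X,\hat f)$ in both metrics. The other consists of the maps $\hat m$; it is closed because these are the maps fixing both collapsed points. This proves (3).
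\end{proof}

\section{The entropies of homeomorphisms}\label{S:Hom}

For an integer $\gamma\ge0$ let $\Sigma_\gamma\subseteq\{0,1\}^{\Z}$ consist of the sequences in which any two ones are separated by at least $\gamma$ zeros. Let $\Sigma_\infty$ consist of the zero sequence. Denote by $\eta(\gamma)$ the entropy of the shift on $\Sigma_\gamma$. The function $\eta$ is nonincreasing, it is positive for finite $\gamma$, and $\eta(\gamma)\to0=\eta(\infty)$ as $\gamma\to\infty$.

Hence every $a\in[0,\infty]$ is a sum $\sum_{i\ge1}\eta(\gamma_i)$. Fix such a representation, put $Z_a=\prod_i\Sigma_{\gamma_i}$, and let $\sigma$ shift all the factors. This is a mixing homeomorphism with entropy $a$. The points with only finitely many ones will be called \emph{finite}. They form a countable dense invariant set, and their iterates $\sigma^n z$ tend to the zero point as $|n|\to\infty$.

The first application of Lemma~\ref{Lm:Model} disproves both versions of the conjecture.

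\begin{theorem}\label{Th:Hom}
Let $a\in[0,\infty]$ and let $k\ge1$ be an integer. There is a homeomorphism $f$ of a one-dimensional continuum such that
$$
h(f)=h_H(F)=h(F)=a,\qquad h_U(F)=\max\{a,\log k\},
$$
and the restriction of $F$ to the group of homeomorphisms has entropy $\log k$ in the uniform metric.
\end{theorem}

\begin{proof}
Write $\Z_k=\Z/k\Z$, and let $L=(\Z\times\Z_k)\cup\{*\}$ be the one-point compactification. Form $Y$ by gluing the zero point of $Z_a$ to $*$. Let $V$ consist of $L$ and the finite points of $Z_a$.

For $c\in\Z_k^{\Z}$ and $n\in\Z$, let $m_{c,n}$ be equal to $\sigma^n$ on $Z_a$ and send $(i,r)\in L$ to $(i-n,r+c_i)$. These homeomorphisms form a group $G$. As $|n|\to\infty$, they tend to $\theta$ pointwise on $V$, uniformly in $c$. So $M=G\cup\{\theta\}$ is the one-point compactification of $\Z_k^{\Z}\times\Z$, and $(Y,V,M)$ is a model. Put $g=m_{0,1}$. Then $g\,m_{c,n}=m_{c,n+1}$. Every $\tilde g$-orbit outside $Z_a$ tends to $*$ or to $\theta$, so $h(\tilde g)=a$.

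The graph of $\tilde m_{c,n}$ depends continuously on $c$. As $|n|\to\infty$, it converges, uniformly in $c$, to
$$
\Gamma=(Z_a\times Z_a)\cup(L\times\{*\})\cup(\{*\}\times L)\cup(M\times\{\theta\})\cup(\{\theta\}\times M).
$$
On $Z_a$ this follows from mixing. On $L$ and $M$ it holds because $\tilde m_{c,n}$ is a bijection which, for large $|n|$, moves any given compact subset of $L\setminus\{*\}$ or $M\setminus\{\theta\}$ off itself. So the closure of the set of graphs of $\tilde M$ contains just one further point, $\Gamma$. Every orbit of the envelope of $\tilde g$ in this closure converges to a fixed point. Hence both Hausdorff entropies on $\tilde M$ vanish.

Now consider the uniform metric. The preimage of the finite open set $\{0\}\times\Z_k$ is $\{n\}\times\Z_k$ under $m_{c,n}$, and it is empty under $\theta$. So $\theta$ and the maps with different $n$ are at distances bounded away from zero, and a compact set involves only finitely many $n$. Moreover, uniformly in $n$, the maps $m_{c,n}$ and $m_{c',n}$ are close if and only if $c$ and $c'$ agree on a long interval centred at $n$. Thus on each compact set $\{m_{c,n}:c\in\Z_k^{\Z}\}$ the envelope has the entropy of the full shift on $k$ symbols. Its entropy on $M$ and on $G$ is therefore $\log k$.

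It remains to apply Lemma~\ref{Lm:Model} and to put $f=\hat g$. The homeomorphisms of the resulting continuum are the maps $\hat m$, $m\in G$.
\end{proof}

We turn to the set of all values of entropy on a space. Recall that a nonempty subset of a Polish space is \emph{analytic} if it is a continuous image of $\N^{\N}$. The image of a Borel subset of a Polish space under a Borel function is analytic \cite[Section 14]{Kec}. The following lemma gives the only restriction which is not evident; for $h(f)$ it is known (see \cite{Vet}).

\begin{lemma}\label{Lm:Borel}
For every compact metric space $X$, the functions $f\mapsto h(f)$ and $f\mapsto h(F)$ are Borel on the Polish space $S(X)$.
\end{lemma}

\begin{proof}
In both cases we have selfmaps of a fixed compact space, $X$ or $\overline{S_H(X)}$, which depend continuously on $f$. For a given finite set, being $(n,\varepsilon)$-separated is an open condition on $f$. Hence the largest cardinality of such a set is lower semicontinuous in $f$. The entropy is obtained from these functions by countable limit operations.
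\end{proof}

For a sequence $s$, we write $s|n$ for its initial segment of length $n$. If $s$ is shorter than $n$, then $s|n=s$. For finite $s$, the set of its infinite extensions is denoted by $[s]$.

\begin{lemma}\label{Lm:Sup}
For every nonempty analytic set $E\subseteq[0,\infty]$ there is a function $e:\bigcup_{n\ge1}\Z^n\to E$ such that $E=\{\sup_n e(p|n):p\in\Z^{\N}\}$.
\end{lemma}

\begin{proof}
Let $\psi:\N^{\N}\to E$ be a continuous surjection. For each finite sequence $s$ choose points $e_{s,t}$, $t\in\N$, which form a dense subset of $\psi([s])$ and include its least element, if there is one. Identify $\Z$ with $\N\times\N$ as a set, and put
$$
e\big((s_1,t_1),\dots,(s_n,t_n)\big)=e_{(s_1,\dots,s_n),t_n}.
$$
Along an infinite sequence these values converge to $\psi(s_1,s_2,\dots)$. Their supremum is either one of them or their limit, so it belongs to $E$. Conversely, let $x=\psi(s)$. For every $n$ we can choose $t_n$ with $e_{s|n,t_n}\le x$, and then the supremum equals $x$.
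\end{proof}

\begin{theorem}\label{Th:Sets}
For a set $E\subseteq[0,\infty]$ the following are equivalent.
\begin{enumerate}
\item $E$ is the set of entropies of all selfmaps of some compact metric space.
\item $E$ is the set of entropies of all homeomorphisms of some compact metric space.
\item $E$ is analytic, $0\in E$, and $kE\subseteq E$ for every positive integer $k$.
\end{enumerate}
If (3) holds, then there is a one-dimensional continuum which satisfies both (1) and (2).
\end{theorem}

\begin{proof}
The homeomorphisms form a $G_\delta$ subset of $S(X)$. So each of (1) and (2) implies (3), by Lemma~\ref{Lm:Borel} and the formula $h(f^k)=kh(f)$.

Assume (3), and take $e$ from Lemma~\ref{Lm:Sup}. For $s\in\Z^n$, $n\ge1$, put $Y_s=Z_{e(s)}\times\Z^n$. Let $Y$ be the one-point compactification, by a point $*$, of the disjoint union of all the $Y_s$. Let $V$ consist of $*$ and the points $(z,w)$ with $z$ finite. For $k\in\Z$ and $t\in\Z^{\N}$ define a homeomorphism $m_{k,t}$ of $Y$ by
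$$
m_{k,t}(z,w)=(\sigma^kz,\ w+t|n-ks),\qquad (z,w)\in Y_s,\quad s\in\Z^n.
$$
These homeomorphisms form a group $G$ which preserves $V$.

Suppose that a sequence $m_{k_i,t_i}$ converges pointwise on $V$. Pass to a subsequence such that $k_i$ is a constant $k$ or $|k_i|\to\infty$, and such that for every $s$ the vector $t_i|n-k_is$ is eventually a constant $d_s$ or tends to infinity. On $V\cap Y_s$ the limit then agrees with one of the maps
\begin{equation}\label{Eq:Types}
(z,w)\mapsto(\sigma^kz,w+d_s),\qquad (z,w)\mapsto(0,w+d_s),\qquad (z,w)\mapsto *.
\end{equation}
The first two are proper selfmaps of $Y_s$. So the limit extends to a map $m\in S(Y)$. Let $M$ be the set of all such maps; it is the closure of $G$ in $Y^V$, and so it is compact. It contains $\theta$, as we see by taking $k_i=0$ and $t_i=(i,0,0,\dots)$.

In the pointwise topology, right multiplication by an element of $G$ is continuous, because $G$ preserves $V$. Left multiplication by any map is continuous as well. The first fact gives $MG\subseteq M$, and then the second gives $MM\subseteq M$. Thus $(Y,V,M)$ is a model.

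Let us compute $h(\tilde m)$ for $m$ as above. By \eqref{Eq:Types}, the members of $M$ have only countably many restrictions to each $V\cap Y_s$. So left multiplication by $m$ on $M$ is a subsystem of a product of countable compact systems, and it has zero entropy.

On $Y_s\cup\{*\}$ the entropy of $m$ is zero, unless $m$ has the first form in \eqref{Eq:Types} with $k\ne0$ and $d_s=0$. In that case it is $|k|e(s)$. This case occurs when $t_i|n=ks$ for all large $i$. The sequences $s$ with this property are the nonempty finite initial segments of a single sequence, which may be empty, finite or infinite. By (3) and Lemma~\ref{Lm:Sup}, we get $h(\tilde m)\in E$. Moreover, $h(\tilde m_{1,p})=\sup_ne(p|n)$, so every element of $E$ is attained on $G$. The continuum given by Lemma~\ref{Lm:Model} is the required one.
\end{proof}

\begin{remark}
Analyticity does not follow from the other conditions in (3). Indeed, the sets $\{0\}\cup\bigcup_{k\ge1}kA$ with $A\subseteq[1,2)$ are pairwise distinct, while there are only continuum many analytic sets.
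\end{remark}

\section{The entropy of a map and of its functional envelope}\label{S:Main}

In this section a \emph{word} is a finite or infinite sequence of zeros and ones. We write $|s|$ for the length of $s$, and $s\le t$ if $s$ is an initial segment of $t$. The longest common initial segment of $s$ and $t$ is $s\wedge t$. Put $\mathcal C=\{0,1\}^{\N}$. A function on $\mathcal C$ will be called \emph{regular} if it is continuous at every word with infinitely many ones.

\begin{lemma}\label{Lm:Reg}
Every nonempty analytic set $D\subseteq[0,\infty]^2$ is the image of $\mathcal C$ under a regular function.
\end{lemma}

\begin{proof}
The words with infinitely many ones form a copy of $\N^{\N}$, so they can be mapped continuously onto $D$. Every other point of $\mathcal C$ is $t0^\infty$, where $t$ is empty or ends with $1$. Give it the value taken at $t1^\infty$. If $s$ ends with $1$ and $t0^\infty\in[s]$, then $t1^\infty\in[s]$. Hence the extension is regular.
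\end{proof}

We say that an index $i$, $1\le i\le|s|$, is \emph{active} for a word $s$ if $s_i=1$ or $s$ has no ones after position $i$. It is active for $s$ if and only if it is active for all the words $s|n$, $n\ge i$.

\begin{lemma}\label{Lm:Weights}
Let $\alpha:\mathcal C\to[0,\infty]$ be regular. One can assign a number $\gamma(s)\in\{0,1,\dots,\infty\}$ to each nonempty finite word $s$ so that
$$
\sum_{i\ \text{\rm active for}\ p}\eta(\gamma(p|i))=\alpha(p)\qquad\text{for every }p\in\mathcal C.
$$
\end{lemma}

\begin{proof}
Put $\tau(s)=\inf\alpha([s])$ if $s$ ends with $1$, and $\tau(s)=\alpha(s0^\infty)$ if $s$ ends with $0$. We use induction on $|s|$. Let $c(s)$ be the sum of $\eta(\gamma(s|i))$ over the indices $i<|s|$ active for $s$, and let $\gamma(s)$ be the least number such that
\begin{equation}\label{Eq:Greedy}
c(s)+\eta(\gamma(s))\le\tau(s).
\end{equation}
For this to make sense we need $c(s)\le\tau(s)$. If the sum is empty, this is clear. Otherwise, let $s'$ be $s$ without its last letter if that letter is $0$, and the longest proper initial segment of $s$ ending with $1$ if that letter is $1$. The indices in the sum $c(s)$ are exactly those active for $s'$. So $c(s)\le\tau(s')$ by \eqref{Eq:Greedy} for $s'$. In both cases $\tau(s')\le\tau(s)$.

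Fix $p\in\mathcal C$, and let $c$ be the sum in the statement. Let $n$ run over the infinite set of indices active for $p$. For such $n$, an index $i\le n$ is active for $p|n$ if and only if it is active for $p$. Also $\tau(p|n)\to\alpha(p)$: this follows from regularity if $p$ has infinitely many ones, and is trivial otherwise. So \eqref{Eq:Greedy} gives $c\le\alpha(p)$.

Suppose that $c<\alpha(p)$, and choose a finite $\gamma_0$ with $c+\eta(\gamma_0)<\alpha(p)$. Since $c(p|n)\le c$, minimality gives $\gamma(p|n)\le\gamma_0$ for all large active $n$. Then $c=\infty$, a contradiction.
\end{proof}

Given $\alpha$ and $\gamma$ as in this lemma, let $Y_\alpha$ be the set of pairs $y=(s,x)$, where $s$ is a word and $x$ is a matrix of zeros and ones of size $|s|\times|s|$, subject to the following rule:
\begin{quote}
if the $i$-th row of $x$ is nonzero, then $i$ is active for $s$, the number $\gamma(s|i)$ is finite, and any two ones in this row are separated by at least $\gamma(s|i)$ zeros.
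\end{quote}
We call $s$ the \emph{base} of $y$ and $|y|=|s|$ its \emph{length}. The element of length $0$ is denoted by $*$. Let $y|n$ consist of $s|n$ and the corresponding upper left corner of $x$; again $y|n=y$ if $n\ge|y|$. We topologize $Y_\alpha$ as the inverse limit of the finite sets $\{y:|y|\le n\}$. It is compact and zero-dimensional, and the elements of finite length are dense.

For $y\ne*$, let $\sigma y$ be obtained by deleting the first column of $x$ and, if $|y|$ is finite, also the last row of $x$ and the last letter of $s$. Put $\sigma*=*$. Then $\sigma y\in Y_\alpha$ and $(\sigma y)|n=\sigma(y|(n+1))$. For a word $q$ and an integer $k\ge0$ put
$$
\varphi_{q,k}(y)=\sigma^k(y|n),\qquad\text{where } y=(s,x),\quad n=|s\wedge q|.
$$
The element $\varphi_{q,k}(y)|N$ depends only on $k$, $y|(k+N)$ and $q|(k+N)$. In particular, $\varphi_{q,k}$ is continuous.

\begin{lemma}\label{Lm:Phi}
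We have $\varphi_{q',k'}\varphi_{q,k}=\varphi_{q'',k+k'}$, where $q''=q|(k+|q\wedge q'|)$. Moreover, $h(\varphi_{p,1})=\alpha(p)$ for every $p\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $y=(s,x)$ and $n=|s\wedge q|$. If $n\le k$, both sides send $y$ to $*$. Otherwise $\varphi_{q,k}(y)$ has base $q|(n-k)$, whose common initial segment with $q'$ has length $\min\{n-k,|q\wedge q'|\}$. So the left side sends $y$ to $\sigma^{k+k'}(y|l)$, where $l=\min\{n,k+|q\wedge q'|\}=|s\wedge q''|$.

Under $\varphi_{p,1}$, every element whose base is not $p$ eventually goes to $*$. On the elements with base $p$, this map is the product of the one-sided versions of the shifts $\Sigma_{\gamma(p|i)}$ over the active indices $i$. By Lemma~\ref{Lm:Weights} its entropy is $\alpha(p)$.
\end{proof}

Now let $\alpha$ and $\beta$ be two regular functions, and construct $Y_\alpha$ and $Y_\beta$. We use the same symbols $*$, $\sigma$ and $\varphi_{q,k}$ for both spaces. Our model will contain $Y_\alpha$, but only the finite part of $Y_\beta$. The whole of $Y_\beta$ will reappear as a family of maps, and so its entropy will be seen by the envelope alone.

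Let $B$ be the set of elements of $Y_\beta$ of finite positive length, and let $A=\{1,2,\dots\}$, where $n\in A$ has length $n$. Give the disjoint union $A\sqcup B$ the discrete topology. Form $Y$ by gluing the point at infinity of its one-point compactification to the point $*$ of $Y_\alpha$. Let $V_N$ be the finite set of points of $Y$ of length at most $N$, and put $V=\bigcup_NV_N$.

For a word $q$ and $k\ge0$ define $f_{q,k}\in S(Y)$ by
$$
f_{q,k}(y)=
\begin{cases}
\varphi_{q,k}(y),& y\in Y_\alpha,\\
\sigma^ky,& y\in B\text{ and the base of $y$ is an initial segment of }q,\\
*,&\text{otherwise.}
\end{cases}
$$
For $z\in Y_\beta$ and $j\ge0$ define $g_{z,j}\in S(Y)$ by
$$
g_{z,j}(n)=z|(n-j)\in B\qquad\text{if } n\in A,\quad j<n\le j+|z|,
$$
and let $g_{z,j}$ send all other points to $*$. These functions are continuous, since on $A\sqcup B$ each of them either sends a point to $*$ or lowers its length by a fixed amount. Let $M$ consist of $\id$ and all the maps $f_{q,k}$ and $g_{z,j}$. Note that $\theta=g_{*,0}$ and that no member of $M$ increases lengths.

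\begin{lemma}\label{Lm:Monoid}
The triple $(Y,V,M)$ is a model. With $q''$ as in Lemma~\ref{Lm:Phi},
\begin{equation}\label{Eq:Prod}
f_{q',k'}f_{q,k}=f_{q'',k+k'},\qquad f_{q,k}\,g_{z,j}=g_{\varphi_{q,k}(z),j+k},\qquad g_{z,j}\,m=\theta\quad(m\ne\id).
\end{equation}
\end{lemma}

\begin{proof}
On $Y_\alpha$ the first formula is Lemma~\ref{Lm:Phi}. Let $y\in B$ have base $s$. The left side differs from $*$ at $y$ exactly when $|s|>k+k'$, $s\le q$ and $|s|-k\le|q\wedge q'|$. The last two conditions mean that $s\le q''$, as required.

For the second formula, let $z$ have base $s$, and put $l=|s\wedge q|$. Both sides differ from $*$ exactly at the points $n\in A$ with $j+k<n\le j+l$. There both equal $\sigma^k(z|(n-j))$. The third formula holds because the members of $M$ other than $\id$ take no values in $A$.

The restriction of $f_{q,k}$ to $V_N$ depends only on $q|N$ and $\min\{k,N\}$, and it is constant for $k\ge N$. The same holds for $g_{z,j}$, with $z|N$ and $\min\{j,N\}$. Let us allow $k,j=\infty$, the corresponding map being $\theta$. The words form a compact space in the inverse limit topology, and so does $Y_\beta$. Hence both families are continuous images of compact spaces, and $M$ is compact.
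\end{proof}

The next lemma contains the main estimates.

\begin{lemma}\label{Lm:Est}
Let $p\in\mathcal C$, $f=f_{p,1}$, and let $F$ be the envelope of $\tilde f$. Then
$$
h(\tilde f)=\alpha(p),\qquad h_H(F|\tilde M)=h_U(F|\tilde M)=h(F|\tilde M)=\beta(p).
$$
\end{lemma}

\begin{proof}
Every point of $A\sqcup B$ eventually goes to $*$. For $m\in M$, the map $f^nm$ sends $V_n$ to $*$, so $f^nm\to\theta$ in $M$. Hence $h(\tilde f)=\alpha(p)$ by Lemma~\ref{Lm:Phi}.

Write $\varphi$ for the map $\varphi_{p,1}$ on $Y_\beta$. By \eqref{Eq:Prod}, for $i\ge1$,
\begin{equation}\label{Eq:Orb}
f^ig_{z,j}=g_{\varphi^i(z),j+i},\qquad f^if_{q,j}=f_{q',j+i},\quad\text{where } q'=q|(j+|q\wedge p|).
\end{equation}
Note that $q'$ does not depend on $i$. Let $\nu(N,n)$ be the number of distinct sequences $(\varphi^i(z)|N)_{0\le i<n}$, $z\in Y_\beta$. By Lemma~\ref{Lm:Phi},
\begin{equation}\label{Eq:Nu}
\sup_N\ \limsup_{n\to\infty}\frac1n\log\nu(N,n)=\beta(p).
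\end{equation}

For $N\ge1$ we assign a \emph{label} $\ell_N(w)$ to each $w\in W=Y\sqcup M$. The label of $y\in Y_\alpha$ is $y|N$. The label of $y\in A\sqcup B$ is $y$ if $|y|\le N$, and $*$ otherwise. The label of $m\in M$ is its restriction $V_N\to V_N$. The fibres of $\ell_N$ form a finite clopen partition of $W$ whose mesh tends to $0$ as $N\to\infty$.

\emph{The lower bound.} The function $\ell_N\circ g_{z,0}$ depends only on $z|N$. So the family $\{g_{z,0}:z\in Y_\beta\}$ is compact in the uniform metric. The range of $\tilde g_{z,j}$ meets $B$ in the set of all $z|l$ with $l$ finite and $1\le l\le|z|$. If $z|N\ne z'|N$, then one of the ranges of $\tilde g_{z,j}$ and $\tilde g_{z',j}$ contains a point of $B\cap V_N$ which the other does not.

The finitely many points of $B\cap V_N$ are isolated in $W$. So the Hausdorff distance between the two graphs exceeds some $\delta_N>0$ which depends only on $N$. By \eqref{Eq:Orb}, our compact family contains an $(n,\delta_N)$-separated set of cardinality $\nu(N,n)$. Thus $h_H(F|\tilde M)\ge\beta(p)$, and the same bound holds for the other two entropies.

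\emph{The upper bound in the uniform metric.} Here we can work on $Y$. Suppose that $f_{q,j}$ or $g_{z,j}$ differs from $\theta$; this means that $|q|>j$ or $z\ne*$, respectively. Then the set of points which this map sends into $B\cap V_1$ is nonempty and consists of points of length $j+1$. As $B\cap V_1$ is a finite set of isolated points, two such maps with different $j$ are at a distance bounded away from zero. Therefore, if $Q\subseteq M$ is compact in the uniform metric, all its members other than $\id$ and $\theta$ have $j\le j_0$ for some $j_0$.

Fix $N$. It suffices to count the sequences $(\ell_N\circ f^im)_{0\le i<n}$ for $m\in Q$. The function $\ell_N\circ g_{z,j}$ depends only on $j$ and $z|N$. So the maps $g_{z,j}$ give at most $(j_0+1)\nu(N,n)$ sequences.

The function $\ell_N\circ f_{q,j}$ depends only on $j$ and $q|(j+N)$. By \eqref{Eq:Orb}, the sequence for $m=f_{q,j}$ is determined by $j$, $q|(j+N)$ and $q'|(j+n+N)$. The last word is an initial segment of $p$ followed by at most $j$ letters. So the number of these sequences grows at most linearly in $n$. Now \eqref{Eq:Nu} gives $h_U(F|\tilde M)\le\beta(p)$.

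\emph{The upper bound on the compactification.} For $m\in M$ put
$$
\Gamma_N(m)=\{(\ell_N(w),\ell_N(\tilde m(w))):w\in W\}.
$$
If $\Gamma_N(m)=\Gamma_N(m')$, then the Hausdorff distance between the graphs of $\tilde m$ and $\tilde m'$ is at most the mesh of the partition. An $(n,\varepsilon)$-separated set in the closure of $\tilde M$ can be perturbed to such a set in $\tilde M$. So it suffices to count, for fixed $N$, the sequences $(\Gamma_N(f^im))_{0\le i<n}$, $m\in M$. The map $\id$ gives one sequence.

The set $\Gamma_N(g_{z,j})$ is determined by $\min\{j,N\}$ and $z|N$. Indeed, all points of $Y\setminus A$ go to $*$, and all points of $M\setminus\{\id\}$ go to $\theta$. The pairs coming from $A\cap V_N$ and from $\id$ are determined by $g_{z,j}|_{V_N}$. The remaining points of $A$ give, apart from $(*,*)$, the pairs $(*,z|l)$ with $1\le l\le\min\{N,|z|\}$ and $j+l>N$. Hence the maps $g_{z,j}$ give at most $(N+1)\nu(N,n)$ sequences.

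To treat the maps $f_{q,j}$, choose $J\ge N$ so that $J-N$ is at least as large as every finite value $\gamma(s)$, $|s|\le N$, used in $Y_\alpha$ or in $Y_\beta$.

\textbf{Claim.} \emph{For every word $q$ and every $j\ge J$ we have $\Gamma_N(f_{q,j+1})\subseteq\Gamma_N(f_{q,j})$.}

Both maps send $V_N$ to $*$. So the points of $M$ give the same pairs in both sets, and both sets contain all the pairs $(u,*)$, $u\in V_N$. It remains to consider a point $w$ of $Y_\alpha$ or $B$ with $v=\ell_N(f_{q,j+1}(w))\ne*$. Put $l=j+1+|v|$. Then $w|l$ has base $q|l$, and $v=\sigma^{j+1}(w|l)$.

Define an element $w'$ with base $q|(l-1)$ as follows. Its matrix has the same upper left $N\times N$ corner as that of $w$. It carries the matrix of $v$ in rows $1,\dots,|v|$ and columns $j+1,\dots,j+|v|$. All its other entries are zero.

A nonzero row of $w'$ has index $i\le N$, and the $i$-th row of $w|l$ is also nonzero. Hence $i$ is active for $q|l$, and so for $q|(l-1)$, and $\gamma(q|i)$ is finite. Within each of the two blocks, the gaps between ones are inherited from $w$. Between the blocks there are $j-N\ge\gamma(q|i)$ zeros. So $w'$ belongs to $Y_\alpha$ if $w$ does, and to $B$ if $w$ does.

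By construction, $f_{q,j}(w')=v$. Also $\ell_N(w')=\ell_N(w)$: in $Y_\alpha$ both labels are $w|N$, and in $B$ both are $*$, since both lengths exceed $N$. This proves the claim.

Let $R$ be the number of pairs of labels. By the claim and \eqref{Eq:Orb}, the sets $\Gamma_N(f^if_{q,j})$ decrease with $i$ for $i\ge J$. A decreasing sequence is determined by the time at which each pair disappears. So the maps $f_{q,j}$ give at most $2^{RJ}(n+1)^R$ sequences. Together with \eqref{Eq:Nu}, this yields $h(F|\tilde M)\le\beta(p)$.
\end{proof}

\begin{theorem}\label{Th:Main}
For a set $D\subseteq[0,\infty]^2$ the following are equivalent.
\begin{enumerate}
\item There is a compact metric space $X$ with $D=\{(h(f),h(F)):f\in S(X)\}$.
\item $D$ is analytic, $(0,0)\in D$, $a\le b$ for all $(a,b)\in D$, and $kD\subseteq D$ for every positive integer $k$.
\end{enumerate}
If (2) holds, then $X$ can be chosen to be a one-dimensional continuum such that $h_U(F)=h_H(F)=h(F)$ for every $f\in S(X)$.
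\end{theorem}

\begin{proof}
Assume (1). Then $D$ is analytic by Lemma~\ref{Lm:Borel}. The other conditions come from the identity map, from the copy of $(X,f)$ formed by the constant maps, and from passing to iterates.

Assume (2). By Lemma~\ref{Lm:Reg} there are regular functions $\alpha,\beta$ with $D=\{(\alpha(p),\beta(p)):p\in\mathcal C\}$. In particular, $\alpha\le\beta$. Let $X$ be the continuum which Lemma~\ref{Lm:Model} assigns to the model of Lemma~\ref{Lm:Monoid}. Every selfmap of $X$ is constant or equals $\hat m$ for some $m\in M$.

Let $p\in\mathcal C$ and $k\ge1$. By \eqref{Eq:Prod}, $f_{p,k}=f_{p,1}^k$. By Lemmas~\ref{Lm:Model} and~\ref{Lm:Est}, the map $\hat f_{p,k}$ has entropy $k\alpha(p)$, and each of the three entropies of its envelope is
$$
k\max\{\alpha(p),\beta(p)\}=k\beta(p).
$$

Every other selfmap $f$ of $X$ satisfies $f^{n+1}=f^n$ for some $n$. Indeed, the constant maps, the identity and the maps $f_{q,0}$ are idempotent. Next, $g_{z,j}^2=\theta$. Finally, if $q$ is finite and $k\ge1$, then $f_{q,k}^n=f_{q,nk}=\theta$ for large $n$. So all the entropies of these maps and of their envelopes vanish.

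Thus the set of pairs for $X$ is $\{(0,0)\}\cup\bigcup_{k\ge1}kD$, which equals $D$.
\end{proof}

\begin{remark}
Taking $D=\{(a,b):0\le a\le b\le\infty\}$, we get a single continuum on which every pair allowed by the inequality $h(f)\le h(F)$ occurs. Taking the diagonal, we get a continuum which carries maps of every entropy and on which always $h(F)=h(f)$. Taking $D=\{0\}\times[0,\infty]$, we get a continuum all of whose selfmaps have zero entropy, while their envelopes have every possible entropy.
\end{remark}

\end{document}
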